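\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ph}{\varphi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{On the moment polytopes of monotone symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent Let $(M,\omega)$ be a closed, connected symplectic manifold of
dimension $2n$ which is \emph{monotone}, that is, $[\omega]=c_1(M)$ on
$\pi_2(M)$. For a Hamiltonian action of a compact torus $T$ on $M$, the
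moment map has a preferred normalization: it sends each fixed point to
minus the sum of its weights. We denote its image by $\Delta$.

Fano manifolds are monotone, and they form a bounded family in each
dimension \cite{KMM}. Monotone manifolds do not: their volumes are
unbounded as soon as $2n\geq 12$ \cite{FP}. Konstantis, Sabatini and
Zoller ask whether the polytopes $\Delta$ are nevertheless bounded in
terms of $n$, up to lattice automorphisms \cite[Question (B)]{KSZ}. This
holds for toric actions by \cite{LZ}, and for tall actions of complexity
one by \cite{CSS}. In \cite{KSZ} it is proved for combinatorially maximal
GKM$_3$ actions, with a bound which also depends on the Euler
characteristic.

As observed in \cite{KSZ}, the question needs some proviso, because
$\Delta$ can be made arbitrarily large by restricting the action to a
subtorus. This operation does not increase the \emph{coefficient of
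asymmetry} of $\Delta$, the least $c$ such that
$-\Delta\subseteq c\Delta$. We bound this coefficient in terms of $n$
alone, with no assumption on the fixed locus, on the stabilizers, or on
the rank of $T$. For an integer $N\geq 1$ set
$$\theta_N:=\max_{r\in\Z_{\geq 1}}(r+1)^{1/(r+N-1)}.$$
Thus $\theta_1=2$, $\theta_2=3^{1/3}$, $\theta_3=4^{1/5}$, and
$\log\theta_N\sim(\log N)/N$ for large $N$.

\begin{thm}\label{main}
Let $M$ be a closed, connected, monotone symplectic manifold of dimension
$2n$, with a non trivial Hamiltonian torus action, and let $N$ be its
minimal Chern number. Then
$$-\Delta\subseteq c\,\Delta,\qquad\text{where }\
c=\min\bigl(2^n-1,\ n\,\theta_N^{\,n-1}\bigr).$$
\end{thm}

\noindent This is a consequence of Th.~\ref{morse}, which bounds every
critical value of the moment map in terms of its Morse index. The
exponential growth cannot be avoided. For every $N$ there are toric Fano
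manifolds of arbitrarily large dimension, with minimal Chern number $N$,
whose coefficient of asymmetry is at least $\theta_{N+1}^{\,n-2N+1}$; see
Ex.~\ref{tower}. In particular the rate $\log\theta_N$ is asymptotically
sharp as $N\to\infty$. For comparison, the coefficient of asymmetry of a
Gorenstein toric Fano variety can be doubly exponential in $n$
\cite{Nill}.

As a first application we see when the question of \cite{KSZ} has a
positive answer: the only obstruction lies in the weights at the minima.

\begin{corollary}\label{box}
In the situation of Th.~\ref{main}, let $r=\dim T$. Suppose that there
are $r$ linearly independent homomorphisms $S^1\to T$ such that, for each
of them, the weights at the minimum of the moment map have sum at most
$A$. Then, in a suitable basis of the weight lattice, the polytope
$\Delta$ and all the weights at all fixed points lie in the cube
$[-2^nrA,\,2^nrA]^r$.
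\end{corollary}

\noindent Conversely, if $\Delta\subseteq[-A,A]^r$ then the coordinate
circles satisfy the hypothesis.

Our other applications concern the anticanonical degree of a Fano
manifold $X$ of dimension $n$. The general bound of \cite{KMM} is doubly
exponential in $n$. In the toric case, a bound of Debarre \cite{Deb},
together with the inequality $\rho_X\leq 2n$ of \cite{Cas}, gives
$n^{O(n^2)}$. Toric Fano manifolds carry K\"ahler--Ricci solitons
\cite{WZ}, and we determine the order of growth of the degree in this
larger class.

\begin{thm}\label{soliton}
Let $X$ be a Fano manifold of dimension $n$ with a K\"ahler--Ricci
soliton. Then
$$(-K_X)^n\leq n!\,e^n\,2^{n^2}.$$
Moreover, with the normalization \eqref{sol}, the scalar curvature $R$
and the potential $f$ satisfy $0\leq R\leq f\leq n2^n$.
\end{thm}

\noindent Non explicit uniform bounds for solitons follow from
\cite{PSS,GPSS}. In the toric case the exponent can be halved.

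\begin{thm}\label{toric}
Every smooth reflexive polytope of dimension $n$ is lattice equivalent to
a polytope contained in $\prod_{k=0}^{n-1}[0,(n+1)2^k]$. Hence a toric
Fano manifold $X$ of dimension $n$ has
$$(-K_X)^n\leq n!\,(n+1)^n\,2^{n(n-1)/2}.$$
\end{thm}

\noindent Ex.~\ref{tower} gives toric Fano manifolds of degree at least
$3^{n^2/6-O(n)}$. So the largest degree of a Fano $n$-fold with a soliton
is $\exp(\Theta(n^2))$, and the largest value of a soliton potential is
$\exp(\Theta(n))$.

Two questions are not settled here. We do not know the best base of the
exponential in Th.~\ref{main}; for $N=1$ it lies between $3^{1/3}$ and
$2$. We also do not obtain Th.~\ref{soliton} for Fano manifolds without a
soliton.

\medskip

Let us describe the proof of Th.~\ref{main}, for a circle action. A
standard way to study a fixed component is to take a weight of largest
absolute value, and to compare weights across the corresponding isotropy
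submanifold; see for instance \cite{Tol}. One such comparison does not
reach the minimum, and the number of critical levels is not bounded a
priori. So we iterate. We let an element $t$ run around the circle, and
whenever $t$ fixes a descending direction at the current fixed component,
we move to the lowest point of the submanifold fixed by $t$.

Along the way we follow the integer $-\sum\fl{tw}$, where $w$ runs over
the weights. Up to normalization this is the Conley--Zehnder index of the
time $t$ flow. It differs from the action by the age of $t$ in the sense
of \cite{IR}; such differences between index and action are used in
\cite{GG} to study periodic orbits. Monotonicity makes our integer drop
at each move. The main point is that it also drops between two moves,
roughly by the ratio of the two values of $t$. Since it starts from at
most $n$, this bounds the product of all these ratios. No holomorphic
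curves are needed. A different comparison of the extremal values of a
moment map, for inessential loops and in terms of the orders of the
stabilizers, is obtained in \cite{MT} by means of quantum cohomology.

After the preliminaries of section \ref{prel}, we carry out this descent
in section \ref{descent}. Section \ref{fano} contains the applications to
Fano manifolds and the examples.

\section{Preliminaries}\label{prel}
We collect here the standard facts that we use; see \cite{Ati} and
\cite{MT} for the symplectic ones.

\medskip

\noindent{\bf Hamiltonian circle actions.}
Let $S^1=\R/\Z$ act on a closed, connected symplectic manifold
$(M,\omega)$ with moment map $H$, and let $\ph_t$ denote the action of
$t\in\R$. A \emph{fixed component} is a connected component $F$ of the
fixed locus. Its \emph{weights} are the weights of $S^1$ on its normal
bundle; they are non zero integers, and we always count them with
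multiplicity.

We choose signs so that the Morse index of $H$ along $F$ is twice the
number of negative weights. The locus $F_{\min}$ where $H$ is minimal is
connected, and it is the only fixed component without negative weights.

\begin{remark}\label{iso}
Let $t\in\R$, and let $Z$ be a connected component of the fixed locus of
$\ph_t$. Then $Z$ is a closed, invariant symplectic submanifold, and it
contains every fixed component that it meets. The eigenvalues of $d\ph_t$
on $T_xM$, taken for an invariant compatible almost complex structure, do
not depend on $x\in Z$. Hence the number
$$\sum_{w\text{ weight of }F}\bigl(tw-\fl{tw}\bigr)$$
is the same for all fixed components $F\subseteq Z$.

The weights of $F$ in the directions tangent to $Z$ are those with
$tw\in\Z$. The locus $F'$ where $H_{|Z}$ is minimal is a fixed component,
and all its weights with $tw\in\Z$ are positive. If $H_{|Z}$ is not
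constant then $F'\neq Z$, so $F'$ has at least one such weight.
\end{remark}

\noindent{\bf Monotone manifolds.}
Let $t>0$ and $Z$ be as in Rem.~\ref{iso}, and let $\gamma$ be a path in
$Z$ from a fixed component $F$ to a fixed component $G$. The paths
$\ph_s\circ\gamma$, for $0\leq s\leq t$, sweep out a sphere $S$ in $M$.
With a suitable orientation,
\begin{equation}\label{area}
\int_S\omega=t\,\bigl(H(G)-H(F)\bigr).
\end{equation}
For $t=1$ we have $Z=M$, and $c_1(M)\cdot S$ is the sum of the weights of
$F$ minus the sum of the weights of $G$. Therefore if $M$ is monotone we
can add a constant to $H$ so that
\begin{equation}\label{norm}
H(F)=-\sum_{w\text{ weight of }F}w
\qquad\text{for every fixed component }F.
\end{equation}
Applying this to all the circles in a torus gives the normalization of
the introduction.

If the action is non trivial, then \eqref{norm} gives
$\min H<0<\max H$, and \eqref{area} shows that $c_1(M)$ does not vanish
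on $\pi_2(M)$. The \emph{minimal Chern number} is the integer $N\geq 1$
such that $c_1(M)\cdot\pi_2(M)=N\Z$.

\medskip

\noindent{\bf Toric Fano manifolds.}
A toric Fano manifold $X$ of dimension $n$ corresponds to a smooth
reflexive polytope
$$P=\{x\mid y_v(x):=1+\langle x,v\rangle\geq 0\ \text{ for all }v\},$$
where $v$ runs over the primitive inward normals of the facets. We have
$(-K_X)^n=n!\vol(P)$. The group $\pi_2(X)$ is generated by the invariant
curves, and their anticanonical degrees are the lattice lengths of the
edges of $P$.

The normals of the facets through a vertex form a basis of the lattice.
The weights at the corresponding fixed point form the dual basis, and the
vertex is minus their sum. Thus $P=\Delta$.

\medskip

\noindent{\bf K\"ahler--Ricci solitons.}
A K\"ahler--Ricci soliton on a Fano manifold $X$ of dimension $n$ is a
K\"ahler metric $g$ together with a real function $f$ such that
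$\Ric+\nabla^2f=g/2$. Write $R$ for the Riemannian scalar curvature and
$\Delta_g=\operatorname{div}\nabla$. By Hamilton's identity we can add a
constant to $f$ so that
\begin{equation}\label{sol}
\Ric+\nabla^2f=\frac{g}{2},\qquad R+\Delta_gf=n,\qquad R+|\nabla f|^2=f.
\end{equation}
One has $R\geq 0$, see \cite{CZ} and the references there. The vector
field $J\nabla f$ is Killing and holomorphic. The K\"ahler class is
$4\pi c_1(X)$, so that
\begin{equation}\label{voldeg}
\vol(X,g)=\frac{(4\pi)^n}{n!}\,(-K_X)^n.
\end{equation}
We need the fact that the Gaussian density of a shrinking soliton is at
most one.

\begin{thm}[\cite{CN,Yok}]\label{density}
With the normalization \eqref{sol}, we have
$\int_Xe^{-f}\,dV_g\leq(4\pi)^n$.
\end{thm}

\section{Critical values of circle actions}\label{descent}
In this section $M$ is a closed, connected, monotone symplectic manifold
with minimal Chern number $N$. It carries a non trivial Hamiltonian
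circle action, not necessarily effective, with moment map $H$ normalized
by \eqref{norm}. We set
$$a:=-\min H>0,$$
so that $a$ is the sum of the weights of $F_{\min}$. We prove the
following estimate, which does not involve the dimension of $M$.

\begin{thm}\label{morse}
Let $F$ be a fixed component with $k\geq 1$ negative weights. Then:
\begin{enumerate}[$(i)$]
\item $H(F)\leq(2^k-1)\,a$;
\item $H(F)\leq k\,\theta_N^{\,k-1}\,a$.
\end{enumerate}
\end{thm}

We begin by constructing fixed components and real numbers
\begin{equation}\label{seq}
F=F_0,\ F_1,\ \dotsc,\ F_m=F_{\min},\qquad 0=t_0<t_1<\dotsb<t_m.
\end{equation}
Suppose that $F_j$ and $t_j$ are given and that $F_j\neq F_{\min}$, so
that $F_j$ has a negative weight. Then:
\begin{enumerate}[$\bullet$]
\item $t_{j+1}$ is the least $t>t_j$ such that $tw\in\Z$ for some
\emph{negative} weight $w$ of $F_j$;
\item $Z_{j+1}$ is the connected component of the fixed locus of
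$\ph_{t_{j+1}}$ containing $F_j$;
\item $F_{j+1}$ is the locus where $H_{|Z_{j+1}}$ is minimal.
\end{enumerate}
Since $F_j$ has a negative weight tangent to $Z_{j+1}$, we have
$H(F_{j+1})<H(F_j)$. There are finitely many fixed components, so the
sequence reaches $F_{\min}$.

For a fixed component $G$ and for $t>0$ we define the integer
$$\ell(G,t):=-\sum_{w\text{ weight of }G}\fl{tw}.$$
By \eqref{norm} we have
\begin{equation}\label{age}
\ell(G,t)-tH(G)=\sum_w\bigl(tw-\fl{tw}\bigr)\geq 0.
\end{equation}
We set $h_j:=H(F_j)$ and $k_0:=k$, and for $j=1,\dotsc,m$
$$k_j:=\ell(F_j,t_j),\qquad d_j:=t_j(h_{j-1}-h_j).$$
The next two Lemmas say how $\ell$ changes during a move and between two
moves.

\begin{lemma}\label{move}
For $j=1,\dotsc,m$ we have $d_j\in N\Z_{>0}$ and
$k_j=\ell(F_{j-1},t_j)-d_j$.
\end{lemma}
\begin{proof}
Both $F_{j-1}$ and $F_j$ are contained in $Z_j$. By \eqref{area} the
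positive number $d_j$ is the area of a sphere, hence it is a multiple of
$N$. By Rem.~\ref{iso} and \eqref{age},
$$\ell(F_{j-1},t_j)-t_jh_{j-1}=\ell(F_j,t_j)-t_jh_j,$$
which is the second statement.
\end{proof}

\begin{lemma}\label{wait}
We have $\ell(F_0,t_1)\leq k_0$ and $k_m<0$. Moreover let
$j\in\{1,\dotsc,m-1\}$, and set $q:=t_{j+1}/t_j>1$. Then
\begin{align}
\ell(F_j,t_{j+1})&\leq k_j+1-\fl{q},\label{w1}\\
t_{j+1}h_j&\leq k_j+1-q.\label{w2}
\end{align}
\end{lemma}
\begin{proof}
Every negative weight $w$ of $F_0$ satisfies $-1\leq t_1w<0$, so it
contributes $1$ to $\ell(F_0,t_1)$. The positive weights contribute at
most $0$. Hence $\ell(F_0,t_1)\leq k_0$.

Let $1\leq j\leq m$. By Rem.~\ref{iso} applied to $Z_j$, no negative
weight $w$ of $F_j$ has $t_jw\in\Z$, and there is a positive weight $w_0$
of $F_j$ such that
$$s:=t_jw_0\in\Z_{\geq 1}.$$
Since all the weights of $F_m$ are positive, this gives $k_m\leq -1$.

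Now let $j<m$. We claim that
\begin{equation}\label{floors}
\fl{t_{j+1}w}\geq\fl{t_jw}\qquad\text{for every weight $w$ of $F_j$.}
\end{equation}
This is clear if $w>0$. If $w<0$, then by the above and by the choice of
$t_{j+1}$, the number $tw$ is not an integer for any
$t\in[t_j,t_{j+1})$. Thus $tw>\fl{t_jw}$ on this interval, and in the
limit $t_{j+1}w\geq\fl{t_jw}$. This proves \eqref{floors}.

For the weight $w_0$ we have the stronger inequalities
$$\fl{t_{j+1}w_0}-\fl{t_jw_0}=\fl{qs}-s\geq\fl{q}-1,\qquad
t_{j+1}w_0-\fl{t_jw_0}=qs-s\geq q-1.$$
Adding to the first one the inequalities \eqref{floors} for the other
weights, we get \eqref{w1}. Adding to the second one the inequalities
$t_{j+1}w\geq\fl{t_jw}$ for the other weights, and using \eqref{norm}, we
get \eqref{w2}.
\end{proof}

In particular, Lemmas \ref{move} and \ref{wait} give
\begin{equation}\label{drop}
k_{j+1}+d_{j+1}=\ell(F_j,t_{j+1})\leq k_j
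\qquad\text{for }j=0,\dotsc,m-1.
\end{equation}

\begin{lemma}\label{time}
Let $\nu$ be an integer with $1\leq\nu\leq N$, and let
$j\in\{1,\dotsc,m\}$. Then
$$\frac{1}{t_j}\leq\begin{cases}
a&\text{ if }k_j<0;\\
\theta_\nu^{\,k_j+\nu-1}\,a&\text{ if }k_j\geq 0.
\end{cases}$$
\end{lemma}
\begin{proof}
If $k_j<0$, then \eqref{age} gives
$-a\leq h_j\leq k_j/t_j\leq -1/t_j$, and we are done.

We prove the second case by descending induction on $j$. Write
$\theta=\theta_\nu$. By definition
\begin{equation}\label{theta}
r+1\leq\theta^{\,r+\nu-1}\qquad\text{for every integer }r\geq 0.
\end{equation}
Suppose that $k_j\geq 0$. Then $j<m$ by Lemma \ref{wait}. Set
$q:=t_{j+1}/t_j$ and $r:=\fl{q}$.

Assume first that $k_{j+1}\geq 0$. Since $d_{j+1}\geq\nu$, Lemma
\ref{move} and \eqref{w1} yield
$$k_{j+1}+(r+\nu-1)\leq k_j.$$
Using \eqref{theta} and the statement for $j+1$ we get
$$\frac{1}{t_j}=\frac{q}{t_{j+1}}
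\leq(r+1)\,\theta^{\,k_{j+1}+\nu-1}a
\leq\theta^{\,k_j+\nu-1}a.$$

Assume now that $k_{j+1}<0$, so that $1/t_{j+1}\leq a$. We have
$$h_j=h_{j+1}+\frac{d_{j+1}}{t_{j+1}}\geq -a+\frac{1}{t_{j+1}}.$$
Dividing \eqref{w2} by $t_{j+1}$ we find
$$\frac{1}{t_j}\leq\frac{k_j+1}{t_{j+1}}-h_j
\leq\frac{k_j}{t_{j+1}}+a\leq(k_j+1)\,a,$$
and we conclude by \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{morse}]
Consider the sequence \eqref{seq}. By \eqref{age} and Lemma \ref{wait} we
have $h_0\leq k/t_1$, and by \eqref{drop} we have $k_1\leq k-N$. Lemma
\ref{time} with $\nu=N$ then gives $1/t_1\leq\theta_N^{\,k-1}a$, whatever
the sign of $k_1$. This proves $(ii)$.

\medskip

To get $(i)$, we show by descending induction on $j$ that
\begin{equation}\label{height}
h_j+a\leq 2^{k_j}a\qquad\text{whenever }k_j\geq 0;
\end{equation}
the case $j=0$ is the statement. Suppose that $k_j\geq 0$, so that $j<m$.
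We use Lemma \ref{time} with $\nu=1$ and $\theta_1=2$.

If $k_{j+1}<0$, then $1/t_{j+1}\leq a$. By \eqref{age} and \eqref{drop}
we have $h_j\leq k_j/t_{j+1}\leq k_ja$, hence
$h_j+a\leq(k_j+1)a\leq 2^{k_j}a$.

If $k_{j+1}\geq 0$, then by induction and by \eqref{drop}
$$h_j+a=(h_{j+1}+a)+\frac{d_{j+1}}{t_{j+1}}
\leq(1+d_{j+1})\,2^{k_{j+1}}a
\leq 2^{k_{j+1}+d_{j+1}}a\leq 2^{k_j}a.$$
This proves \eqref{height}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Let $\mu$ be the normalized moment map, and let $\xi$ be in the integral
lattice of $T$. The corresponding circle action has normalized moment map
$H=\langle\mu,\xi\rangle$. If this action is trivial, then $H=0$.
Otherwise we apply Th.~\ref{morse} to the fixed component where $H$ is
maximal, which has at most $n$ weights. In both cases
\begin{equation}\label{support}
\max_{x\in\Delta}\langle x,\xi\rangle
\leq c\,\max_{x\in\Delta}\langle x,-\xi\rangle.
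\end{equation}
By homogeneity and continuity, \eqref{support} holds for every $\xi$ in
the Lie algebra of $T$. Since $\Delta$ is compact and convex, this means
that $-\Delta\subseteq c\Delta$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{box}]
Let $\xi_1,\dotsc,\xi_r$ be the given lattice vectors, and fix $i$. By
Th.~\ref{main}, the function $H=\langle\mu,\xi_i\rangle$ takes values in
$[-A,(2^n-1)A]$.

Let $w$ be a weight of this circle at a fixed component $F$. Let $Z$ be
the component of the fixed locus of $\ph_{1/|w|}$ containing $F$. Then
$H_{|Z}$ is not constant, and $(\max_ZH-\min_ZH)/|w|$ is a positive
integer by \eqref{area}. Hence $|w|\leq 2^nA$.

Thus $|\langle x,\xi_i\rangle|\leq 2^nA$ whenever $x$ is a point of
$\Delta$, or a weight of $T$ at a fixed point. For each $i$ choose a
lattice vector $\eta_i=\sum_{j\leq i}c_{ij}\xi_j$ with
$0\leq c_{ij}\leq 1$, and with $c_{ii}$ positive and as small as
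possible. Then $\eta_1,\dotsc,\eta_r$ is a basis of the lattice, and
$|\langle x,\eta_i\rangle|\leq 2^nrA$ for all $x$ as above. The dual
basis has the required property.
\end{proof}

\section{The anticanonical degree}\label{fano}
For a soliton, Th.~\ref{main} will bound the potential. The following
Lemma turns this into a bound on the degree. It is a variant of the
volume estimate of Cao and Zhou \cite{CZ}, and rests on the same
identities.

\begin{lemma}\label{volume}
Let $(X,g,f)$ be a K\"ahler--Ricci soliton as in \eqref{sol}, and set
$b:=\max f$. Then $b\geq n$ and
$$(-K_X)^n\leq n!\,\Bigl(\frac{e\,b}{n}\Bigr)^n.$$
\end{lemma}
\begin{proof}
By \eqref{sol}, at a critical point $p$ of $f$ we have
\begin{equation}\label{crit}
f(p)=R(p)=n-\Delta_gf(p).
\end{equation}
At a maximum point this gives $b\geq n$.

For $0<s\leq 1$ set $I(s):=\int_Xe^{-sf}\,dV_g$. The divergence of
$e^{-sf}\nabla f$ has integral zero. Substituting $\Delta_gf=n-R$ and
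$|\nabla f|^2=f-R$, we obtain
$$\int_X(n-sf)\,e^{-sf}\,dV_g=(1-s)\int_XR\,e^{-sf}\,dV_g\geq 0.$$
The left hand side is $s^{1-n}$ times the derivative of $s^nI(s)$.
Therefore, by Th.~\ref{density},
$$s^nI(s)\leq I(1)\leq(4\pi)^n.$$
Taking $s=n/b$ we get
$\vol(X,g)\leq e^{sb}I(s)\leq(4\pi)^n(eb/n)^n$, and the statement follows
from \eqref{voldeg}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{soliton}]
We have $0\leq R\leq f$ by \eqref{sol}. In view of Lemma \ref{volume}, it
is enough to show that $\max f\leq n2^n$. If $f$ is constant then $f=n$
by \eqref{crit}, so we assume that it is not.

Let $T$ be the closure of the flow of $J\nabla f$ in the group of
holomorphic isometries of $X$. It is a compact torus, and its fixed
points are the critical points of $f$. Let $\omega$ be the K\"ahler form
divided by $4\pi$. Then $(X,\omega)$ is monotone, and the action of $T$
is Hamiltonian because $X$ is simply connected. Let $\mu$ be the
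normalized moment map, and let $\xi$ be the element of the Lie algebra of
$T$ given by $J\nabla f$.

At a fixed point $p$ the Hessian of $f$ is Hermitian. If
$\lambda_1,\dotsc,\lambda_n$ are its eigenvalues as a complex
endomorphism, then the flow of $J\nabla f$ acts on $T_pX$ with
eigenvalues $e^{it\lambda_j}$. So the weights of $T$ at $p$ take the
values $\lambda_j/2\pi$ on $\xi$, and by \eqref{crit}
$$\langle\mu(p),\xi\rangle=-\frac{1}{2\pi}\sum_j\lambda_j
=-\frac{\Delta_gf(p)}{4\pi}=\frac{f(p)-n}{4\pi}.$$
Both $f$ and $\langle\mu,\xi\rangle$ attain their extremal values at
fixed points. Hence \eqref{support} gives
$$\max f-n\leq(2^n-1)(n-\min f)\leq(2^n-1)\,n,$$
because $f\geq 0$.
\end{proof}

In the toric case we gain a factor $2$ in the exponent, because
Th.~\ref{morse} depends on the index and not on the dimension.

\begin{proof}[Proof of Th.~\ref{toric}]
We use the notation of section \ref{prel}. Choose a facet normal $v$ such
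that $L:=\max_Py_v$ is as large as possible, and a vertex $p$ of $P$ with
$y_v(p)=L$. Let $v_1,\dotsc,v_n$ be the normals of the facets through
$p$, and write $y_i$ for $y_{v_i}$. Then $(y_1,\dotsc,y_n)$ is a system of
affine lattice coordinates, and $0\leq y_i\leq L$ on $P$.

Since $-v$ is minimal on $P$ at $p$, after reordering we have
$$-v=\sum_{i=1}^nA_iv_i,\qquad A_1\geq\dotsb\geq A_n\geq 0,$$
where the $A_i$ are integers and $A_1>0$. The function $y_v+\sum A_iy_i$
is constant. Evaluating it at the origin and at $p$ we get
\begin{equation}\label{circuit}
y_v+\sum_{i=1}^nA_iy_i=1+\sum_{i=1}^nA_i=L.
\end{equation}

For $k=0,\dotsc,n-1$ set $S_k:=1+\sum_{i>k}A_i$. We claim that
\begin{equation}\label{tail}
L\leq 2^kS_k.
\end{equation}
For $k=0$ this is \eqref{circuit}. For $k\geq 1$ consider the circle
action given by the non zero lattice vector
$$\xi:=-\sum_{i\leq k}A_iv_i=v+\sum_{i>k}A_iv_i.$$
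The first expression shows that its moment map has maximum
$\sum_{i\leq k}A_i=L-S_k$, attained on a face of codimension at most $k$.
The corresponding fixed component has at most $k$ weights. The second
expression shows that the minimum is at least $-S_k$. So
Th.~\ref{morse}\,$(i)$ gives $L-S_k\leq(2^k-1)S_k$, which is
\eqref{tail}.

Finally, set $B:=\max(1,A_{k+1})$. By \eqref{circuit} and the choice of
$v$, we have $y_{k+1}\leq L/B$ on $P$. On the other hand
$S_k\leq(n+1)B$. Therefore $0\leq y_{k+1}\leq(n+1)2^k$ on $P$. The bound
on the degree follows from $(-K_X)^n=n!\vol(P)$.
\end{proof}

\begin{example}\label{tower}
The lower bounds stated in the introduction come from towers of
projective bundles, of the kind used by Debarre \cite{Deb} to produce
Fano manifolds of large degree.

Fix integers $N\geq 1$, $r\geq 2$, $m\geq 1$, and set $d:=r+N-1$. Let $P$
be the set of non negative solutions of the equations
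$$\sum_{l=0}^{2N-1}y_{0,l}=2N,\qquad
\sum_{l=0}^{d}y_{i,l}=N+r\,y_{i-1,0}\quad(i=1,\dotsc,m).$$
The point with all coordinates equal to $1$ is a solution, and $P$ is a
polytope of dimension $n=2N-1+md$.

The right hand sides are positive on $P$, so at a vertex exactly one
coordinate $y_{i,l}$ is non zero for each $i$. Solving the equations in
order, we see that the other $n$ coordinates are affine lattice
coordinates. Thus $P$ is a smooth reflexive polytope with centre
$(1,\dotsc,1)$, and it defines a toric Fano manifold $X$. The length of
an edge is the value of one of the right hand sides at a vertex. By
induction on $i$ these values are multiples of $N$, and the value $N$
occurs. So $X$ has minimal Chern number $N$.

The normalized moment map $y_{m,0}-1$ has minimum $-1$, and its maximum
is at least $2Nr^m-1\geq r^m$. By the definition of $\theta_{N+1}$ we can
choose $r$ with $r^{1/d}=\theta_{N+1}$. Then the coefficient of asymmetry
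of $P$ is at least
$$r^m=\theta_{N+1}^{\,n-2N+1}.$$

Now take $N=1$ and $r=3$, so that $n=3m+1$. We use as coordinates
$y_{0,0}$ and the $y_{i,l}$ with $i,l\geq 1$. The polytope $P$ contains
the box
$$1\leq y_{0,0}\leq 2,\qquad
0\leq y_{i,l}\leq\frac{3^{i-1}}{2m}\quad(i=1,\dotsc,m,\ \ l=1,2,3),$$
because on this box $y_{i,0}\geq 3^i\bigl(1-\frac{i}{2m}\bigr)>0$, by
induction on $i$. Hence
$$(-K_X)^n\geq\frac{(3m+1)!}{(2m)^{3m}}\;3^{3m(m-1)/2}
\geq 3^{\,n^2/6-O(n)}.$$
Taking products with one or two copies of $\pr^1$, we get the same lower
bound in every dimension. These manifolds carry K\"ahler--Ricci solitons
by \cite{WZ}, and by Lemma \ref{volume} their potentials satisfy
$\max f\geq 3^{\,n/6-O(1)}$.
\end{example}

\end{document}
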